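\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}

\title{Two-loop matching of fermionic UV models to the pure gauge\\
operators for neutral triple gauge boson vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the standard model effective field theory, CP-conserving neutral
triple gauge boson couplings (NTGCs) come from two kinds of
dimension-8 operators. Those containing the Higgs field have been
matched to models with vector-like fermions at one loop. The pure gauge
operators $\cO_{G\pm}$ are absent at that order, although $\cO_{G+}$ is
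the only dimension-8 source of the form factors $h_4^V$. We calculate
both of their coefficients at two loops, for two vector-like fermions
and a scalar with arbitrary masses and electroweak quantum numbers. If
the scalar is the Higgs doublet, the coefficient of $\cO_{G-}$ contains
a logarithm, while that of $\cO_{G+}$ is a finite threshold effect. The
latter is non-zero in all 22 two-fermion benchmark models of Cepedello,
Esser, Hirsch and Sanz. If the scalar is heavy and inert, the pure gauge
operators give the leading NTGCs. We also derive an upper bound on the
induced $h_4^V$, which for the benchmark multiplets lies far below the
sensitivity of the LHC.
\end{abstract}

\section{Introduction}

The standard model (SM) has no tree-level vertex with three neutral
gauge bosons, and no dimension-6 operator adds one. Searches for neutral
triple gauge boson couplings (NTGCs) therefore probe the SM effective
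field theory (SMEFT) at $d=8$ \cite{Degrande}. The CP-conserving
couplings are described by form factors $f_5^V$, $h_3^V$ and $h_4^V$,
where $V=\gamma,Z$ is the off-shell boson \cite{GLR}.

Four operators of the class $X^2H^2D^2$ account for $f_5^V$ and $h_3^V$
\cite{CEHS}. Two more, $\cO_{G+}$ and $\cO_{G-}$, contain gauge fields
only. They were identified by Ellis, He and Xiao \cite{EHX1,EHX2}. Among
these six, only $\cO_{G+}$ generates $h_4^V$, and only $\cO_{G+}$ gives
an amplitude for $f\bar f\to Z\gamma$ that grows as $E^4$. Both ATLAS
and CMS set limits on $h_4^V$, see \cite{ATLAS,CMS} for recent results.

Much less is known about the UV origin of the pure gauge operators.
Cepedello, Esser, Hirsch and Sanz \cite{CEHS} matched a large family of
vector-like fermion models to the four Higgs operators at one loop, with
a closed formula for two degenerate multiplets. They showed that
$\cO_{G\pm}$ are not generated at this order, and remarked that closing
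the Higgs line gives a two-loop graph of the right structure. Ellis, He,
Xiao, Zeng and Zheng \cite{EHXZZ} carried out the off-shell one-loop
matching for doublet--singlet models. They also displayed the two-loop
graph, but did not evaluate it. To our knowledge, neither coefficient
has been calculated, or shown to be non-zero, in a renormalisable model.
The closest calculations we know concern the CP-odd $d=6$ operators
$\tilde XX^2$, which arise from the same topology \cite{AHN,DasBakshi},
and the decay of the $Z$ to a photon and a dark photon through an
effective dipole \cite{FGM}.

In this paper we calculate both coefficients, for arbitrary masses and
representations. For the degenerate two-fermion models of \cite{CEHS},
with Yukawa couplings $y_{L,R}$ and mass $\Lambda$, the result is
\begin{equation}\label{eq:headline}
\begin{pmatrix}c_{G+}\\ c_{G-}(\mu)\end{pmatrix}
=\frac{g_L^2g_Y\,(|y_L|^2-|y_R|^2)}{(16\pi^2)^2}\,\frac{\Xi}{972}
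\begin{pmatrix}-1\\ 9\ln(\Lambda^2/\mu^2)-19\end{pmatrix},
\end{equation}
with the group factor $\Xi$ of table~\ref{tab:models}. Together with
\cite{CEHS}, this gives each of the six operators at its first
non-vanishing loop order.

The calculation is analytic and is done in four dimensions. It combines
several known tools: the second-order formalism for fermions \cite{FG},
its simplification in self-dual fields \cite{SD}, the light-cone
polarisations of self-dual gauge theory \cite{MO}, and proper-time
integrals on multi-loop graphs \cite{SS}. Our main step is an identity,
eq.~\eqref{eq:key}, for the part of the Yukawa graph that violates
charge conjugation. With suitable polarisations it reduces the matching
to averages of piecewise polynomial functions over a cube.

The paper is organised as follows. Section~\ref{sec:ops} relates
$\cO_{G\pm}$ to abelian vertices and to the form factors.
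Section~\ref{sec:proto} matches an abelian prototype model.
Sections~\ref{sec:general} and \ref{sec:higgs} extend the result to
arbitrary multiplets and to the light Higgs doublet, and
section~\ref{sec:checks} gives three checks. We discuss the size of the
couplings in section~\ref{sec:pheno} and then conclude.

\section{Pure gauge operators and NTGC vertices}\label{sec:ops}

We use the metric $(+,-,-,-)$, $\epsilon^{0123}=+1$,
$\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$,
$\tilde X^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}X_{\rho\sigma}$ and
$D=\partial-ig_LT^aW^a-ig_YYB$. The operators are
\begin{equation}
\cO_{G\pm}=\tilde B_{\mu\nu}W^{a\mu\rho}
\big(D_\rho D_\lambda W^{a\nu\lambda}\pm D^\nu D^\lambda W^a_{\lambda\rho}\big),
\qquad
\cL=\frac{c_{G+}}{\Lambda^4}\cO_{G+}+\frac{c_{G-}}{\Lambda^4}\cO_{G-}.
\end{equation}
We work in an off-shell (Green's) basis \cite{Chala}. The coefficients
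are then fixed by the one-particle-irreducible three-point function of
$B$ and $W\equiv W^3$ in the unbroken phase, so an abelian background is
sufficient.

For an abelian field strength $F$, write $J_\nu=\partial^\mu F_{\mu\nu}$,
so that $\Box F_{\rho\nu}=\partial_\rho J_\nu-\partial_\nu J_\rho$. Up
to total derivatives, every parity-odd operator with three abelian field
strengths and two derivatives is a combination of
\begin{equation}\label{eq:Ppm}
\cP_+(F,F',F'')=\tilde F^{\mu\nu}F'_\mu{}^{\rho}\,\Box F''_{\rho\nu},
\qquad
\cP_-(F,F',F'')=\tilde F^{\mu\nu}J'_\mu J''_\nu .
\end{equation}
To see this, recall that the class $X^3D^2$ vanishes by the equations of
motion \cite{Murphy}, so each operator contains a factor $J$. With two
such factors it is $\cP_-$. With only one, $J$ multiplies a vector built
from one derivative and two on-shell field strengths. This vector
vanishes for opposite helicities. For equal helicities it is either a
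gradient, which drops out, or the divergence of the antisymmetrised
product of the field strengths, which gives $\cP_+$.

The contraction $\tilde F^{\mu\nu}F'_\mu{}^\rho F''_{\rho\nu}$ is
totally antisymmetric in the three fields, because
$\tilde F^{\mu\nu}F_\mu{}^\rho\propto\eta^{\nu\rho}$. Hence $\cP_+$ is
antisymmetric in its first two arguments, and there is no cubic $d=6$
operator for two abelian fields.

For $S^{\nu\rho}=\tilde F^{\mu\nu}F'_\mu{}^\rho$ one has
\begin{equation}\label{eq:div}
\begin{aligned}
\partial_\nu S^{\nu\rho}&=\tfrac12\tilde F^{\mu\nu}\partial^\rho F'_{\mu\nu},\\
\partial_\nu(S^{\nu\rho}+S^{\rho\nu})
&=J_\mu\tilde F'^{\mu\rho}-J'_\mu\tilde F^{\mu\rho}
+\tfrac12\partial^\rho(\tilde F^{\mu\nu}F'_{\mu\nu}).
\end{aligned}
\end{equation}
The first line follows from the Bianchi identities. The second is the
mixed term in the divergence of the Maxwell stress tensor of
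$\tilde F+F'$. In the abelian background, integration by parts then
gives
\begin{equation}\label{eq:dict}
\cO_{G+}=-\cP_+(B,W,W),\qquad \cO_{G-}=\cP_-(W,B,W).
\end{equation}

We normalise the form factors by
\begin{equation}
\cL=\frac{e}{m_Z^2}\Big[
\big(f_5^\gamma\tilde Z^{\mu\nu}-h_3^\gamma\tilde A^{\mu\nu}\big)J^A_\mu Z_\nu
+\sum_V\frac{h_4^V}{2m_Z^2}\,\tilde A^{\mu\nu}
\big(Z^\rho\,\Box_V\partial_\rho V_{\mu\nu}+Z_\nu\,\Box_VJ^V_\mu\big)\Big],
\end{equation}
where $A$ is the photon and $\Box_V=\Box+m_V^2$. The last term is the
companion of $h_4^V$ required by electroweak gauge invariance
\cite{EHX2}. Insert $W=s_WA+c_WZ$ and $B=c_WA-s_WZ$ in \eqref{eq:dict},
put two bosons on shell and use \eqref{eq:div}. This gives
\begin{equation}\label{eq:ff}
(h_4^Z,\,h_4^\gamma)=\frac{2m_Z^4\,c_{G+}}{e\,\Lambda^4}\,(c_W,\,s_W),
\qquad
(f_5^\gamma,\,h_3^\gamma)=\frac{m_Z^4\,c_{G-}}{e\,\Lambda^4}\,(-c_W,\,s_W).
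\end{equation}

\section{UV models and their two-loop matching}

\subsection{An abelian prototype model}\label{sec:proto}

Take two Dirac fermions $\psi_1,\psi_2$ and a complex scalar $\phi$,
with non-zero masses $m_1,m_2,m_0$ and the interaction
\begin{equation}\label{eq:yuk}
\cL\supset-\phi\,\bar\psi_1(y_LP_L+y_RP_R)\psi_2+\text{h.c.},
\qquad \delta_y\equiv|y_L|^2-|y_R|^2 .
\end{equation}
Their covariant derivatives are $\partial-i\cA_i$, with
$\cA_0=\cA_1-\cA_2$. The field strengths $F_i$ and their divergences
$J_i$ thus include charges and couplings. We will show that the terms
cubic in the gauge fields, at $d=8$ and two loops, are
\begin{equation}\label{eq:abelian}
\boxed{\;\cL_{\rm eff}=\frac{\delta_y}{(16\pi^2)^2}\sum_{i=1,2}
\Big[\frac{I_i^+}{9}\,\cP_+(F_1,F_2,F_i)
+\frac{I_i^-}{18}\,\cP_-(F_i,F_1,F_2)\Big].\;}
\end{equation}
The loop functions are integrals over the simplex $w_i\ge0$,
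$w_0+w_1+w_2=1$:
\begin{equation}\label{eq:I}
I_i^+=\int\frac{dw_1dw_2}{\cM^2}\,\frac1{w_i},\qquad
I_i^-=\int\frac{dw_1dw_2}{\cM^2}\,p_i,\qquad
\cM=\sum_{j=0}^2\frac{m_j^2}{w_j},
\end{equation}
where
\begin{equation}\label{eq:p}
p_1=\frac1{w_0w_1^2}-\frac2{w_1^2w_2}+\frac2{w_0w_2}+\frac1{w_1},
\qquad p_2=p_1\big|_{w_1\leftrightarrow w_2}.
\end{equation}
The rest of this subsection derives \eqref{eq:abelian}.

\paragraph{The C-odd part of the graph:}
We work in Euclidean space with $P=-i\partial-\cA$. We write
$\gamma(p,p')=\frac12[\slashed p,\slashed p']$ and
$\tr_{R,L}(\cdot)=\tr(P_{R,L}\,\cdot)$. The scalar propagator is
$G_0=(P^2+m_0^2)^{-1}$, and the fermion propagators are
\begin{equation}
S_i=(m_i-i\slashed P)G_i=G_i(m_i-i\slashed P),\qquad
G_i=(P^2+\Sigma_i+m_i^2)^{-1},\qquad
\Sigma_i=\tfrac i2\gamma_\mu\gamma_\nu F_{i\,\mu\nu}.
\end{equation}
The Yukawa graph contributes to the effective action
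\begin{equation}\label{eq:graph}
\Gamma=\int_{x,y}G_0(x,y)\,
\tr\big[(y_LP_L+y_RP_R)S_2(x,y)(y_L^*P_R+y_R^*P_L)S_1(y,x)\big].
\end{equation}
Let $U_R$ and $U_L$ be the coefficients of $|y_R|^2$ and $|y_L|^2$.
Charge conjugation, $\cA\to-\cA$, reverses every line. It exchanges
$U_R$ with $U_L$ and leaves the coefficients of $y_Ly_R^*$ and
$y_Ry_L^*$ unchanged. The terms odd in $\cA$ are therefore
\begin{equation}\label{eq:odd}
\Gamma_{\rm odd}=-\tfrac12\,\delta_y\,U,\qquad U=U_R-U_L .
\end{equation}
Parity also exchanges $U_R$ with $U_L$, so only the operators
\eqref{eq:Ppm} can occur.

We regulate each $G_i$ by inserting $(1-e^{-M^2T_i})^n$, with $n$ large,
in its integral over the proper time $T_i$. This is a gauge-invariant
Pauli--Villars sum in four dimensions, so $\gamma_5$ needs no
prescription. Counterterm graphs do not contribute to \eqref{eq:odd}.
The only C-odd counterterm that can enter is
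$\bar\psi_i\gamma_5\slashed D\psi_i$. Its one-loop graph has the form
$\operatorname{Tr}[\gamma_5h(\slashed P^2)]$, which is even in $\cA$.

Let $\ell_i$ be the covariant momentum on line $i$, always directed from
$y$ to $x$. For $U_R$ we place both factors $\slashed P$ at $y$, and for
$U_L$ we place both at $x$. Then only the right-handed blocks of
$G_{1,2}$ appear:
\begin{equation}
U_R=\int_{x,y}G_0\tr_R\big[G_2\,(\slashed\ell_2\slashed\ell_1)_y\,G_1\big],
\qquad
U_L=\int_{x,y}G_0\tr_R\big[(\slashed\ell_1\slashed\ell_2)_x\,G_2\,G_1\big].
\end{equation}
At either vertex, integration by parts gives
$2\ell_1\!\cdot\!\ell_2=\ell_0^2-\ell_1^2-\ell_2^2$. The equations for
the $G_i$ turn this into $m_1^2+m_2^2-m_0^2+\Sigma_1+\Sigma_2$, since
the delta functions cancel in the Pauli--Villars sum. The mass terms are
the same in $U_R$ and $U_L$. We obtain, for any background,
\begin{equation}\label{eq:key}
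U=-\int_{x,y}G_0\tr_R\big[G_2V_yG_1+V_xG_2G_1\big],\qquad
V_{x,y}=\gamma(\ell_1,\ell_2)\pm\tfrac12(\Sigma_1+\Sigma_2),
\end{equation}
with the upper sign at $x$.

The right-hand side remains gauge invariant and Lorentz covariant if the
right-handed block of $\Sigma$ is treated as a traceless source that is
independent of $\cA$. It vanishes when this source is zero, because
$\tr_R\gamma(\ell_1,\ell_2)=0$. We now use both facts.

\paragraph{Three tensor structures:}
Label the external legs by $r=a,b,c$, with incoming momenta $k_r$ and
polarisations $\varepsilon_r$. Leg $r$ couples to $\psi_{1,2}$ with
charges $q^r_{1,2}$. The charges flowing from $y$ to $x$ are
\begin{equation}
(Q_0^r,Q_1^r,Q_2^r)=(q_1^r-q_2^r,\,-q_1^r,\,q_2^r).
\end{equation}
They sum to zero. Hence, for a permutation $(i,j,k)$ of $(0,1,2)$ with
sign $\epsilon_{ijk}$,
\begin{equation}\label{eq:D}
Q^r_iQ^s_j-Q^r_jQ^s_i=\epsilon_{ijk}D_{rs},\qquad
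D_{ab}Q^c_i+D_{bc}Q^a_i+D_{ca}Q^b_i=0,
\end{equation}
where $D_{rs}=Q_1^rQ_2^s-Q_2^rQ_1^s$.

Put $f_r=\gamma(k_r,\varepsilon_r)$ and
$\cJ_r=k_r^2\varepsilon_r-(k_r\!\cdot\!\varepsilon_r)k_r$, so that
$\slashed k_rf_r=\slashed\cJ_r=-f_r\slashed k_r$. Besides the seagull
vertex, proportional to $\varepsilon_r\!\cdot\!\varepsilon_s$, a leg can
attach to line $i$ through
\begin{equation}
\text{an orbital vertex }\ 2Q_i^r\,\varepsilon_r\!\cdot\!\ell_i
\qquad\text{or a spin vertex }\ -\sigma_iQ^r_i\,\Sigma^r .
\end{equation}
Here $\ell_i$ is the mean of the momenta on the two sides of the vertex,
and $(\sigma_0,\sigma_1,\sigma_2)=(0,-1,1)$. The physical value of the
source is $\Sigma^r=-P_Rf_r$.

We take leg $a$ on shell with $P_Rf_a=0$, and leave $b$ and $c$
arbitrary. Leg $a$ then has no spin vertex, and the cubic vertex of $U$
is
\begin{equation}
U_1+U_1\big|_{b\leftrightarrow c}+U_2 .
\end{equation}
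In $U_1$ only $c$ enters through $\Sigma$. In $U_2$ both $b$ and $c$ do.
At $d=8$,
\begin{equation}\label{eq:struct}
\begin{aligned}
U_1&=u_1\,\mathcal T(k_c)+u_2\,\mathcal T(k_b),
&\qquad \mathcal T(p)&=\tr(\Sigma^c\slashed p f_af_b\slashed p),\\
U_2&=u_3\,\mathcal T',
&\qquad \mathcal T'&=\tr(\Sigma^b\Sigma^c\slashed k_bf_a\slashed k_b).
\end{aligned}
\end{equation}

To see that nothing else occurs, write $k_a=\lambda\tilde\lambda$ and
$f_a\propto\tilde\lambda\tilde\lambda$, and recall that each structure
contains two further momenta, chosen from $k_a$ and $k_b$. In $U_2$ the
two $\tilde\lambda$ must be contracted with these momenta, so both are
$k_b$. This gives $\mathcal T'$. The same argument applies to the term
of $U_1$ containing $P_Rf_b$, which reduces to $\mathcal T(k_b)$ because
$\slashed k_bf_b=-f_b\slashed k_b$. In the terms containing $P_Lf_b$,
the indices of $\Sigma^c$ must be contracted with the two momenta. There
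is one invariant for $k_bk_b$, one for $k_ak_b$, and none for $k_ak_a$.

For the physical sources, $\slashed k_af_a=0$ gives
\begin{equation}\label{eq:phys}
\mathcal T(k_c)=k_c^2\tr_L(f_af_bf_c),\qquad
\mathcal T(k_b)=\mathcal T'=\tr_L(f_a\slashed\cJ_b\slashed\cJ_c).
\end{equation}
The constants $u_{1,2,3}$, however, can be found from any convenient
choice of sources.

\paragraph{Null polarisations:}
Choose complex vectors $n_1,n_2$ with $n_1^2=n_2^2=n_1\!\cdot\!n_2=0$,
such that the rank-one matrix $\Omega=\slashed n_1\slashed n_2$ lies in
the right-handed block. Define
\begin{equation}
p\times p'=(n_1\!\cdot\!p)(n_2\!\cdot\!p')-(n_2\!\cdot\!p)(n_1\!\cdot\!p'),
\qquad \hat v=(n_1\!\cdot\!v)\,n_2-(n_2\!\cdot\!v)\,n_1 ,
\end{equation}
so that $\hat v\cdot p=v\times p$. The Clifford algebra gives
\begin{equation}\label{eq:cliff}
\begin{gathered}
\tr(\Omega\slashed p\slashed p')=-4\,p\times p',\qquad
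\Omega\slashed p\slashed p'\Omega=-4\,(p\times p')\,\Omega,\\
P_L\gamma(k,\hat v)=-\tfrac14(\slashed k\Omega\slashed v+\slashed v\Omega\slashed k),
\qquad P_R\gamma(k,\hat k)=\tfrac12k^2\Omega .
\end{gathered}
\end{equation}
We set $\varepsilon_a=\hat k_a$ and $\Sigma^c=\Omega$. In $U_1$ we take
$\varepsilon_b=\hat v$, with $v=k_b$ or $v=k_a$. In $U_2$ we take a
traceless $\Sigma^b$ with $\Sigma^b\Omega=\Omega=-\Omega\Sigma^b$. Let
$X=k_a\times k_b=k_b\times k_c=k_c\times k_a$. From \eqref{eq:cliff},
\[
\mathcal T(p)=8\,(k_a\times p)\big[X\,(v\times p)+(k_a\times v)(k_b\times p)\big],
\qquad \mathcal T'=8X^2,
\]
and therefore
\begin{equation}\label{eq:proj}
U_1\big|_{v=k_b}=-16X^3u_1,\qquad
U_1\big|_{v=k_a}=8X^3(u_1+u_2),\qquad U_2=8X^2u_3 .
\end{equation}

With these choices the seagull vertices vanish. So do the gauge fields
inside $\tr[\Omega\gamma(\ell_1,\ell_2)]$. The terms $\Sigma_1+\Sigma_2$
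in $V_{x,y}$ drop out because $\tr\Omega=\tr(\Sigma^b\Omega)=0$. What
remains depends on the loop momenta only through $n_1\!\cdot\!\ell$ and
$n_2\!\cdot\!\ell$. All Gaussian contractions between these components
are zero. \emph{The numerator can thus be evaluated exactly at the
stationary point of the momentum integral.}

\paragraph{The proper-time integrals:}
Define $R^{-1}=\sum_iT_i^{-1}$ and $w_i=R/T_i$. Let leg $r$ sit on line
$i_r$ at position $t_r\in[-\frac12,\frac12]$, measured in units of
$T_{i_r}$ and increasing from $y$ to $x$. The stationary momenta are
\begin{equation}\label{eq:kirch}
\ell_i(t)=\sum_rk_r\Big\{\delta_{i\,i_r}\big[t_r+\tfrac12\sgn(t-t_r)\big]-w_it_r\Big\}.
\end{equation}
Indeed, they jump by $k_r$ at each leg, they sum to zero at both
vertices, and $T_i\int\ell_i\,dt$ does not depend on $i$.

The numerators already carry the powers of $X$ in \eqref{eq:proj}, so at
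$d=8$ we can drop the external momenta in the exponent. The Gaussian
integral gives $(16\pi^2)^{-2}\Delta^{-2}$, with
$\Delta=T_0T_1+T_0T_2+T_1T_2$. Each leg brings a factor
$T_{i_r}dt_r$, and $d^3T/\Delta^2=dR\,dw_1dw_2/R^2$. After the integral
over $R$, the measure is
\begin{equation}\label{eq:measure}
\frac1{(16\pi^2)^2}\int\frac{dw_1dw_2}{\cM^2}\;
\frac{\langle\cdots\rangle}{\Pi},\qquad \Pi=w_{i_a}w_{i_b}w_{i_c},
\end{equation}
where $\langle\cdots\rangle$ is the average over $t_a,t_b,t_c$.

We have removed the regulator here. This is allowed by dominated
convergence: $\cM^{-2}\Pi^{-1}\le{\rm const}\times\Pi^{-1/3}$, which is
integrable unless all three legs lie on one line, and in that case the
numerator vanishes identically by \eqref{eq:E} below. Up to
\eqref{eq:second} we omit the common factor
$(16\pi^2)^{-2}\int dw_1dw_2\,\cM^{-2}$.

\paragraph{One spin vertex:}
Define $E$ and $O$ by $(\ell_1\times\ell_2)_{x,y}=X(E\pm O)$. Equation
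\eqref{eq:kirch} gives
\begin{equation}\label{eq:E}
E=\tfrac14\,\epsilon_{i_ai_bi_c}
+\sum_{rs=ab,\,bc,\,ca}t_rt_s\sum_k\epsilon_{i_ri_sk}\,w_k .
\end{equation}
Write the orbital factors as
\[
k_a\times\ell_{i_a}(t_a)=X\alpha,\qquad
k_b\times\ell_{i_b}(t_b)=X\beta,\qquad
k_a\times\ell_{i_b}(t_b)=X\beta' .
\]
Then \eqref{eq:key} becomes
\begin{equation}\label{eq:U1}
U_1\big|_{v=k_b}=-32X^3\sum_{i_a,i_b,i_c}
\sigma_{i_c}Q^a_{i_a}Q^b_{i_b}Q^c_{i_c}\,
\frac{\langle E\alpha\beta\rangle}{\Pi},
\end{equation}
and the same holds for $v=k_a$ with $\beta'$ in place of $\beta$.
Table~\ref{tab:avg} lists all placements with $E\ne0$. The averages use
only $\langle t_r\rangle=0$, $\langle t_r^2\rangle=\frac1{12}$ and
$\langle|t_r-t_s|\rangle=\frac13$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clll}
\toprule
$(i_a,i_b,i_c)$ & $\epsilon_{ijk}E$ & $\alpha$ & $\beta$\\
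\midrule
$(i,j,k)$ & $\frac14+w_kt_at_b+w_it_bt_c+w_jt_ct_a$
 & $w_i(t_c-t_b)$ & $w_j(t_a-t_c)$\\
$(i,i,k)$ & $w_jt_c(t_a-t_b)$
 & $\bar w_it_b+w_it_c+\theta_{ab}$ & $-\bar w_it_a-w_it_c+\theta_{ab}$\\
$(k,j,k)$ & $w_it_b(t_c-t_a)$
 & $-w_kt_b-\bar w_kt_c-\theta_{ac}$ & $w_j(t_a-t_c)$\\
$(i,k,k)$ & $w_jt_a(t_c-t_b)$
 & $w_i(t_c-t_b)$ & $w_kt_a+\bar w_kt_c+\theta_{bc}$\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{clll}
\toprule
$(i_a,i_b,i_c)$ & $\beta'$
 & $144\,\epsilon_{ijk}\langle E\alpha\beta\rangle/\Pi$
 & $144\,\epsilon_{ijk}\langle E\alpha\beta'\rangle/\Pi$\\
\midrule
$(i,j,k)$ & $\bar w_jt_b+w_jt_c$ & $-2(1+w_k)/w_k$
 & $-(1-2w_j)(3-w_i)/(w_jw_k)$\\
$(i,i,k)$ & $\bar w_it_b+w_it_c$ & $0$ & $2w_j/w_k$\\
$(k,j,k)$ & $\bar w_jt_b+w_jt_c$ & $2w_i/w_k$
 & $w_i(w_i+2w_k-2w_jw_k)/(w_jw_k^2)$\\
$(i,k,k)$ & $\bar w_k(t_b-t_c)-\theta_{bc}$ & $2w_j/w_k$ & $0$\\
\bottomrule
\end{tabular}
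\caption{Numerator factors and their averages. Here $(i,j,k)$ is any
permutation of $(0,1,2)$, $\bar w=1-w$ and
$\theta_{rs}=\frac12\sgn(t_r-t_s)$.}
\label{tab:avg}
\end{table}

For $v=k_b$, fix $k$ and sum over the placements of $a$ and $b$ with
their charges. By \eqref{eq:D}, the tabulated averages add up to
$-2D_{ab}(1+w_k+w_i+w_j)/w_k=-4D_{ab}/w_k$. With \eqref{eq:proj} and
\eqref{eq:U1} this gives
\begin{equation}\label{eq:u1}
u_1=\frac{D_{ab}}{18}\Big(\frac{Q_1^c}{w_1}-\frac{Q_2^c}{w_2}\Big).
\end{equation}
For $v=k_a$, exchange $i$ and $j$ in the second row, so that $b$ always
sits on line $j$. Each of the first three rows then contains a term
$-2w_i/w_k$. These terms cancel because $\sum_iQ_i^a=0$, and we are left
with
\begin{equation}\label{eq:u2}
\begin{gathered}
u_1+u_2=-\frac1{36}\sum_{i,j,k}\epsilon_{ijk}\,\sigma_k\,Q_j^bQ_k^c\,\nu_{ijk},\\
\nu_{ijk}=-Q_i^a\,\frac{3-w_i-6w_j}{w_jw_k}
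+Q_k^a\,\frac{w_i(w_i+2w_k)}{w_jw_k^2}.
\end{gathered}
\end{equation}

\paragraph{Two spin vertices:}
If $b$ and $c$ lie on the same line, the numerator is proportional to
$\sgn(t_b-t_c)E\alpha$. This is either zero or odd in $t_a$, so it does
not contribute. If $b$ lies on line 1 and $c$ on line 2, the two traces
in \eqref{eq:key} contain $\Sigma^b$ and $\Sigma^c$ in opposite orders.
They give $16X^2Q^a_{i_a}Q_1^bQ_2^c\langle O\alpha\rangle/\Pi$, with
\[
\begin{array}{c|ccc}
i_a & 0 & 1 & 2\\ \hline
2O & \bar w_0t_a+\bar w_1t_b+\bar w_2t_c & w_0(t_b-t_a) & w_0(t_c-t_a)\\
24\langle O\alpha\rangle & w_0(w_1-w_2) & -w_0(1+w_1) & w_0(1+w_2)
\end{array}
\]
The placement with $b$ and $c$ exchanged has the opposite sign. Hence
\begin{equation}\label{eq:u3}
u_3=\frac{D_{bc}}{12}\,z,\qquad
z=Q_0^a\,\frac{w_1-w_2}{w_1w_2}-Q_1^a\,\frac{w_0(1+w_1)}{w_1^2w_2}
+Q_2^a\,\frac{w_0(1+w_2)}{w_1w_2^2}.
\end{equation}

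\paragraph{The effective Lagrangian:}
By \eqref{eq:phys}, the coefficient of $k_c^2\tr_L(f_af_bf_c)$ in $U$ is
$u_1$. Using \eqref{eq:D} and \eqref{eq:u1}--\eqref{eq:u3}, the
coefficient of $\tr_L(f_a\slashed\cJ_b\slashed\cJ_c)$ is
\begin{equation}
u_2-u_2\big|_{b\leftrightarrow c}+u_3=\frac{D_{bc}}{36}\,(r_1-r_2+3z),
\qquad r_k=\nu_{ijk}+\nu_{jik}+\frac{2Q_k^a}{w_k}.
\end{equation}
The bracket is linear in $Q^a$ and odd under the exchange of lines 1 and
2, so it is enough to evaluate it for $Q^a=(-1,1,0)$. There
\begin{align*}
r_1-r_2&=\frac{3-w_1}{w_0w_2}+\frac{w_0(w_0+2w_1)}{w_1^2w_2}
+\frac{w_2(w_2+2w_1)}{w_0w_1^2}-\frac4{w_1},\\
3z&=\frac3{w_1}-\frac3{w_2}-\frac{3w_0(1+w_1)}{w_1^2w_2}.
\end{align*}
With $w_0+w_1+w_2=1$, the sum of these two lines is the function $p_1$
of \eqref{eq:p}. Thus
\begin{equation}\label{eq:second}
u_2-u_2\big|_{b\leftrightarrow c}+u_3=\frac{D_{bc}}{36}\,(Q_1^ap_1-Q_2^ap_2).
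\end{equation}

These coefficients fix all the operators \eqref{eq:Ppm}. Taking $b$ on
shell isolates $\cP_+$, and the remainder determines $\cP_-$. In
position space, $if$ becomes
$\slashed F=\frac12\gamma_\mu\gamma_\nu F_{\mu\nu}$, and the parity-odd
completion of $\tr_L(\cdot)$ is $-\tr(\gamma_5\,\cdot)$. Restoring the
measure and the charges $q_i$, we find
\begin{equation}
U=\frac{i}{(16\pi^2)^2}\int d^4x\sum_{i=1,2}
\Big[\frac{I_i^+}{18}\tr(\gamma_5\slashed F_1\slashed F_2\,\partial^2\slashed F_i)
+\frac{I_i^-}{36}\tr(\gamma_5\slashed F_i\slashed J_1\slashed J_2)\Big].
\end{equation}
The continuation to our Minkowski metric sends
$\slashed F\to-\slashed F$, $\partial^2\to-\Box$ and
$\slashed J\to i\slashed J$, so both traces keep their form. With
$\tr(\gamma_5\gamma^\mu\gamma^\nu\gamma^\rho\gamma^\sigma)=-4i\epsilon^{\mu\nu\rho\sigma}$
they equal $-4i\cP_+(F_1,F_2,F_i)$ and $-4i\cP_-(F_i,F_1,F_2)$. Since
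$\cL_{\rm eff}$ is minus the density of \eqref{eq:odd}, this proves
\eqref{eq:abelian}.

\subsection{Arbitrary electroweak multiplets}\label{sec:general}

Now let $\phi,\psi_1,\psi_2$ have isospins $j_0,j_1,j_2$ and
hypercharges $Y_0=Y_1-Y_2$, $Y_1$, $Y_2$. We assume that the new fields
have no Yukawa couplings to SM fermions. The fields in \eqref{eq:yuk}
are contracted with an invariant tensor $K$, and we put $N=\sum|K|^2$.
The sum runs over all gauge indices, including colour if present.

The graph \eqref{eq:graph} is the only contribution through two loops.
Heavy graphs with gauge vertices alone are even in the background,
because the fermions are vector-like. Graphs with scalar self-couplings
are even too, since reversing all their lines at most exchanges $x$ and
$y$. By \eqref{eq:odd}, it also follows that no CP-violating pure gauge
NTGC arises through two loops, whatever the phases of $y_{L,R}$.

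In the neutral background, \eqref{eq:graph} is a sum of prototype models
with weights $|K|^2$ and $F_i=g_L\tau_iW+g_YY_iB$, where the $\tau_i$
are eigenvalues of $T^3$. Put $C_i=j_i(j_i+1)$ and
$C_{12}=\frac12(C_1+C_2-C_0)$. Schur's lemma and $\tau_0=\tau_1-\tau_2$
give
\begin{equation}
\sum|K|^2\tau_i=0,\qquad \sum|K|^2\tau_i^2=\tfrac13NC_i,\qquad
\sum|K|^2\tau_1\tau_2=\tfrac13NC_{12}.
\end{equation}
Both operators in \eqref{eq:abelian} are antisymmetric in the pair
$(F_1,F_2)$. This pair can therefore be replaced by $(B,W)$, with a
factor $g_Lg_Y(Y_1\tau_2-Y_2\tau_1)$. Summing over components and using
\eqref{eq:dict}, we obtain the general matching:
\begin{equation}\label{eq:main}
\boxed{\;
\begin{aligned}
\frac{c_{G+}}{\Lambda^4}&=-\frac{g_L^2g_Y\,\delta_y\,N}{27\,(16\pi^2)^2}
\big(\kappa_1I_1^++\kappa_2I_2^+\big),
&\qquad \kappa_1&=Y_1C_{12}-Y_2C_1,\\
\frac{c_{G-}}{\Lambda^4}&=+\frac{g_L^2g_Y\,\delta_y\,N}{54\,(16\pi^2)^2}
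\big(\kappa_1I_1^-+\kappa_2I_2^-\big),
&\qquad \kappa_2&=Y_1C_2-Y_2C_{12}.
\end{aligned}\;}
\end{equation}
For example, if $\psi_1$ and $\phi$ are doublets and $\psi_2$ is a
singlet, then $\kappa_1=-\frac34Y_2$ and $\kappa_2=0$. Since $I_1^+>0$,
such a model generates $\cO_{G+}$ for every mass spectrum, provided that
the singlet is charged and $|y_L|\ne|y_R|$.

\subsection{Heavy fermions coupled to the SM Higgs}\label{sec:higgs}

The two-fermion models of \cite{CEHS} have $\phi=H$ or $\tilde H$. This
field stays in the SMEFT, so its loop in the effective theory must be
subtracted. We keep a small $m_0^2>0$ as an infrared regulator.

There are no tree-level operators. The subtraction therefore consists of
the one-loop operators bilinear in $\phi$, with the scalar line closed.
Only those that are odd under both C and P matter, and those with $d>8$
drop out as $m_0\to0$. With one field strength there is no such
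operator, by the Bianchi identity. With three there is none, by the
antisymmetry noted in section~\ref{sec:ops}. With two, the scalar
bilinear must be C-odd, so it is the current
$j_\mu=i\phi^*D_\mu\phi+\text{h.c.}$ or its derivative. Closing the line
thus involves only the scalar vacuum polarisation. In the
$\overline{\rm MS}$ scheme it gives
\begin{equation}\label{eq:vp}
\langle j_\mu\rangle=\frac{1}{48\pi^2}\ln\frac{\mu^2}{m_0^2}\;J_{0\mu},
\end{equation}
with no additional constant. The $\overline{\rm MS}$ coefficients are
therefore given by \eqref{eq:main} for $m_0\to0$, with $\ln m_0^2$
replaced by $\ln\mu^2$.

To take this limit, set $w_1=\rho x$ and $w_2=\rho\bar x$, with
$\bar x=1-x$ and $m_x^2=\bar xm_1^2+xm_2^2$. The only singular integrals
over $\rho$ are, with $\xi=x\bar xm_0^2/m_x^2\to0$,
\[
\int_0^1\frac{\rho(1-\rho)\,d\rho}{(1-\rho+\xi\rho)^2}\simeq-\ln\xi-2,\qquad
\int_0^1\frac{\rho^2(1-\rho)\,d\rho}{(1-\rho+\xi\rho)^2}\simeq-\ln\xi-\frac52 .
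\]
With $r=m_2^2/m_1^2$ and $L_x=\ln[m_x^2/(x\bar x\mu^2)]$, the functions
to be used in \eqref{eq:main} are
\begin{align}
I_1^+&=\frac13\int_0^1dx\,\frac{x\bar x^2}{m_x^4}
=\frac{2r(r+2)\ln r-(r-1)(5r+1)}{6\,m_1^4\,(r-1)^4},\label{eq:Ip}\\
I_1^-&=\int_0^1\frac{dx}{m_x^4}
\Big[\bar x^2(L_x-2)+x^2\bar x\,(2L_x-5)-2\bar x+\tfrac13x\bar x^2\Big].
\end{align}
The functions $I_2^\pm$ follow from $m_1\leftrightarrow m_2$.

Equation \eqref{eq:Ip} does not depend on $\mu$. Contracting the Higgs
fields of the one-loop operators, as suggested in \cite{EHXZZ}, thus
accounts only for the logarithm in $c_{G-}$. The coefficient $c_{G+}$
comes entirely from scalar momenta of the order of the fermion masses.

For $m_1=m_2=\Lambda$ we have
\begin{equation}\label{eq:deg}
I_i^+=\frac1{36\Lambda^4},\qquad
I_i^-=\frac1{\Lambda^4}\Big(\frac12\ln\frac{\Lambda^2}{\mu^2}-\frac{19}{18}\Big).
\end{equation}
This gives \eqref{eq:headline}, with $\Xi=N(\kappa_1+\kappa_2)$. If
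$\psi_1$ has dimension $n+1$ and $\psi_2$ has dimension $n$, then
\begin{equation}\label{eq:Xi}
\Xi=\frac N8\Big[(4n^2+4n-5)(Y_1-Y_2)-(2n+1)(Y_1+Y_2)\Big].
\end{equation}
Table~\ref{tab:models} evaluates this for the 22 benchmarks of
\cite{CEHS}, with their normalisation $N=\sqrt{2n(n+1)}$. No entry
vanishes.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccl rrrrrrr}
\toprule
Class & $n$ & $\Xi_0$ & $\Xi/\Xi_0$ & 1&2&3&4&5&6&7\\
\midrule
MDS & 1 & $3/2$ & $-Y_2$ & $1$&$1$&$2$&$2$&$3$&$3$&$4$\\
MTD & 2 & $\sqrt3/2$ & $7Y_1-12Y_2$ & $6$&$-1$&$11$&$4$&$16$&&\\
MQT & 3 & $\sqrt6/2$ & $18Y_1-25Y_2$ & $-9$&$16$&$-2$&$23$&$5$&&\\
MQQ & 4 & $3\sqrt{10}/2$ & $11Y_1-14Y_2$ & $7$&$-4$&$10$&$-1$&$13$&&\\
\bottomrule
\end{tabular}
\caption{The group factor $\Xi$ in \eqref{eq:headline}. The numbered
columns give $\Xi/\Xi_0$ for the models of each class, in the order of
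table~2 of \cite{CEHS}. The larger multiplet is $\psi_1$ in
\eqref{eq:yuk}.}
\label{tab:models}
\end{table}

\subsection{Checks of the matching}\label{sec:checks}

The first two checks use the one-loop axial current of a heavy fermion
\cite{FPG}. In our conventions it is
\begin{equation}\label{eq:j5}
\langle\bar\psi\gamma^\mu\gamma_5\psi\rangle
=-\frac{\tilde F^{\mu\nu}J_\nu}{24\pi^2m^2}+\text{gradient}.
\end{equation}
In both we take $y_L=0$ and $m_1=m_2=m$.

\paragraph{Heavy scalar:}
For $m_0\gg m$, scalar exchange and a Fierz transformation give
\[
\cL=-\frac{|y_R|^2}{2m_0^2}\,
(\bar\psi_1\gamma^\mu P_L\psi_1)(\bar\psi_2\gamma_\mu P_R\psi_2).
\]
Close one current with \eqref{eq:j5} and the other with the vacuum
polarisation $\langle\bar\psi\gamma_\mu\psi\rangle=J_\mu L/(12\pi^2)$,
where $L=\ln(m_0^2/m^2)$. The leading logarithm is
\[
\cL_{\rm eff}\simeq\frac{|y_R|^2\,L}{9\,(16\pi^2)^2\,m_0^2m^2}\,
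\cP_-(F_1+F_2,F_1,F_2).
\]
The second term of \eqref{eq:p} gives $I_i^-\simeq-2L/(m_0^2m^2)$, while
$I_i^+=O(L/m_0^4)$. Hence \eqref{eq:abelian} agrees in sign and
normalisation.

\paragraph{Light scalar:}
The one-loop matching of \cite{CEHS} has
$c_{DB\tilde B}\propto Y_1^2+Y_2^2+\frac43Y_1Y_2$ and
$c_{DW\tilde B}=c_{DB\tilde W}$. In abelian form it reads
\begin{equation}\label{eq:oneloop}
\cL=\frac{\delta_y}{16\pi^2m^4}\,\frac{j_\mu}{20}
\Big[\tilde F_1^{\mu\nu}\big(J_1+\tfrac23J_2\big)_\nu
+\tilde F_2^{\mu\nu}\big(J_2+\tfrac23J_1\big)_\nu\Big].
\end{equation}
We take only the relative weights from \cite{CEHS} and fix the prefactor
from \eqref{eq:j5}.\footnote{For small constant $\phi$ the mass
eigenvalues are $m\pm|y_R\phi|/2$, with axial couplings
$\mp|y_R\phi|/(4m)$ to $\cA_0$, and $j_\mu=2|\phi|^2\cA_{0\mu}$. For
$F_1=F_2=F$, eq.~\eqref{eq:j5} then gives
$\cL=-|y_R|^2j_\mu\tilde F^{\mu\nu}J_\nu/(96\pi^2m^4)$, which fixes the
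factor $1/20$. Read with our conventions, the coefficients printed in
\cite{CEHS} have magnitude $1/80$ instead. We have not traced this
overall factor. It does not enter the derivation of \eqref{eq:main}.}
Inserting \eqref{eq:vp} with $J_0=J_1-J_2$ produces
$\cP_-(F_1+F_2,F_1,F_2)$. The coefficient of its logarithm is
$\frac1{20}\cdot\frac13\cdot\frac53=\frac1{36}$, in units of
$\delta_y/[(16\pi^2)^2m^4]$. Equations \eqref{eq:abelian} and
\eqref{eq:deg} give the same value, $\frac1{18}\cdot\frac12$.

\paragraph{Supersymmetry:}
The operator $\cO_{G+}$ produces two gauge bosons of equal helicity from
a massless $f\bar f$ pair. Supersymmetric Ward identities forbid this
amplitude \cite{GP}. A superpotential $y\Phi_0\Phi_1\Phi_2$ for massive
vector-like superfields gives three Yukawa graphs, in which each line in
turn is the scalar. The sum of \eqref{eq:u1} over the three cyclic
permutations of the lines is indeed zero, for arbitrary superfield
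masses.

\section{Phenomenology}\label{sec:pheno}

\subsection{The size of $h_4^V$}

For the degenerate Higgs models, \eqref{eq:headline} and \eqref{eq:ff}
give
\begin{equation}\label{eq:h4}
h_4^Z=\frac{c_W}{s_W}\,h_4^\gamma
=-\frac{g_L^2\,\delta_y\,\Xi}{486\,(16\pi^2)^2}\,\frac{m_Z^4}{\Lambda^4}
\simeq-3.5\times10^{-8}\;\delta_y\,\Xi\;\frac{m_Z^4}{\Lambda^4}.
\end{equation}
The functions $I_i^+$ are positive and decrease with each of the three
masses. For any scalar mass and any $m_1,m_2\ge\Lambda$, they therefore
obey $I_i^+\le1/(36\Lambda^4)$. For all models of
section~\ref{sec:general} this implies
\begin{equation}\label{eq:bound}
|h_4^Z|\le\frac{g_L^2\,|\delta_y|\,N\,(|\kappa_1|+|\kappa_2|)}{486\,(16\pi^2)^2}\,
\frac{m_Z^4}{\Lambda^4}.
\end{equation}
The degenerate doublet--singlet models with the SM Higgs saturate this
bound.

The largest entry of table~\ref{tab:models} is $\Xi\simeq62$, for MQQ5.
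With $\Lambda=500$~GeV it gives
$|h_4^Z|\simeq2.4\times10^{-9}\,|\delta_y|$. The LHC sensitivity to the
gauge-invariant form factor is of order $10^{-5}$ \cite{EHX2}. This
quantifies the expectation of \cite{CEHS} that $h_4^V$ can be neglected
for their benchmarks: an LHC signal of $\cO_{G+}$ could not be explained
by them.

Equations \eqref{eq:h4} and \eqref{eq:bound} refer to the tree-level
vertex of $\cO_{G+}$. A complete two-loop amplitude at energies near
$m_Z$ would also need loops within the SMEFT in the broken phase and
two-loop corrections to the Higgs operators. We have not calculated
these.

\subsection{Models with only pure gauge NTGCs}

Suppose that $\phi$ is a new heavy scalar without a vacuum expectation
value, and that the new fields couple to the SM only through gauge
interactions. An example is a heavy lepton doublet and a charged singlet
coupled to an inert scalar doublet. Any graph containing both the new
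Yukawa couplings and an external Higgs line then has at least three
loops. The operators $\cO_{G\pm}$ are the leading NTGC operators, and
\eqref{eq:main} is their complete leading-order matching.

For $m_0=m_1=m_2=\Lambda$ the integrals can be done in closed form. Let
$s_2$ and $s_3$ be the elementary symmetric polynomials of the $w_i$.
After symmetrisation over the lines,
\[
\Lambda^4I_i^+=\int\frac{s_3}{3s_2},\qquad
\Lambda^4I_i^-=\int\Big(-\frac1{6s_2}+\frac{7s_3}{6s_2^2}+\frac{s_3}{3s_2}\Big).
\]
The integral $\int s_2^{-1}=\mathcal C=\frac4{\sqrt3}{\rm Cl}_2(\pi/3)\simeq2.3439$
is the massless one-loop triangle at the symmetric point. Applying the
divergence theorem on the simplex to the vector fields
$w_i(w_i-\sum_jw_j^2)/s_2$ and $(w_i-\frac13)s_3/s_2$ gives
\[
3\int\frac{s_3}{s_2^2}=\mathcal C-2,\qquad
18\int\frac{s_3}{s_2}+4\int\frac{s_3}{s_2^2}=1 .
\]
Hence $\Lambda^4I_i^+=(11-4\mathcal C)/162$ and
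$\Lambda^4I_i^-=(32\mathcal C-115)/162$. The group factors and Yukawa
couplings cancel in the ratio
\begin{equation}
\frac{c_{G-}}{c_{G+}}=\frac{115-32\,\mathcal C}{2\,(11-4\,\mathcal C)}\simeq12.3 .
\end{equation}
Through \eqref{eq:ff}, this one number fixes the relative size of
$h_4^Z$, $h_4^\gamma$, $h_3^\gamma$ and $f_5^\gamma$ in every degenerate
model of this kind.

\section{Conclusions}

We have shown that the pure gauge NTGC operators $\cO_{G\pm}$ are
generated at two loops by vector-like fermions with Yukawa couplings
$|y_L|\ne|y_R|$. Equation \eqref{eq:main} gives their coefficients for
arbitrary masses and electroweak representations. It extends the
one-loop matching of \cite{CEHS,EHXZZ} to the two operators that those
calculations could not reach, and it gives a non-zero $h_4^V$ in each of
the 22 two-fermion benchmarks.

When the scalar is the SM Higgs, only $c_{G-}$ has a logarithm, and
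$c_{G+}$ is a finite threshold correction. When the scalar is heavy and
inert, the pure gauge operators are the leading NTGCs. In both cases
$h_4^V$ obeys the bound \eqref{eq:bound}. We have not treated models in
which a heavy fermion mixes with SM leptons. They generate operators at
tree level, so their matching needs further subtractions.

\end{document}
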